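\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Cohesive fracture with fatigue in linearized elasticity]{An existence result in $GSBD^2$ for quasistatic cohesive fracture with fatigue and free crack path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{variational fracture, cohesive zone models, fatigue, quasistatic evolution, linearized elasticity, functions of bounded deformation}
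\subjclass[2020]{49J45, 49Q20, 74A45, 74R10.}

\begin{abstract}
We prove the existence of globally stable quasistatic evolutions for a cohesive fracture model in linearized elasticity, in every space dimension and without any assumption on the crack path. The surface energy has an activation threshold and is a concave function of the cumulated crack opening, so that the model accounts for fatigue. Neither a priori bounds on the displacements nor fidelity terms are used. Along a subsequence, the strains and the dissipated energies of the time-discrete approximations converge at all times.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of fracture proposed by {\sc Francfort and Marigo} \cite{FM}, the crack is an unknown of the problem. At each time it is selected, together with the displacement, by minimizing the sum of stored and dissipated energy among all states compatible with the past. For brittle materials, where dissipation is proportional to the area of the crack, such evolutions have been constructed in antiplane shear \cite{DT,FL}, in finite elasticity \cite{DFT}, and in planar linearized elasticity \cite{Ch,FS}.

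In cohesive models, which go back to {\sc Barenblatt} \cite{Ba}, the lips of a crack continue to interact and energy is dissipated gradually. For small strains this leads to functionals of the form
\begin{align}\label{eq: intro}
E(u,\theta) = \frac12\int_\Omega \C e(u):e(u)\,dx + \int_{\{\theta>0\}} g(\theta)\,d\Hd.
\end{align}
Here, $e(u)$ is the symmetric gradient of the displacement $u:\Omega\to\R^d$, $\C$ is the elasticity tensor, and $g$ is concave and nondecreasing. The \emph{memory variable} $\theta$ lives on the crack and records the history of the opening $[u]$. It may be the largest opening reached so far \cite{CT,DZ}, or a \emph{cumulated opening} \cite{BFM,CLO}. We adopt the law of {\sc Crismale, Lazzaroni, and Orlando} \cite{CLO}, formally
\begin{align}\label{eq: intro2}
\theta(t)=\theta(0)+\int_0^t |[\dot u(s)]|\,ds.
\end{align}
Under \eqref{eq: intro2} a crack can be completed by many small oscillations, i.e., the model describes \emph{fatigue}.

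The compactness theory needed for the static problem is available. For densities depending on the opening, {\sc Friedrich} \cite{Fr} showed that minimizing sequences in $GSBV^p$ are compact, without a priori bounds, once the pieces of the body are suitably translated. {\sc Chambolle and Crismale} \cite{CC2} proved compactness in $GSBD^p$ up to piecewise rigid motions. For the evolution problem, in contrast, existence results were for a long time confined to a prescribed crack path \cite{CT,CLO,DZ} or to dimension one \cite{BCI}. The difficulty is that global stability does not pass to the limit in the time discretization. Approximating cracks may oscillate, or may consist of several nearby sheets which share the opening. It is then more expensive to open them further than to open the limiting crack, and the jump transfer of \cite{FL} breaks down.

Recently, {\sc Crismale and Friedrich} \cite{CF} overcame this obstruction for scalar displacements, bounded boundary data, and the maximal opening law. They assume an \emph{activation threshold} $g(0+)>0$, which models the energy needed to nucleate a crack in a quasi-brittle material. In linearized elasticity further obstacles appear. Displacements cannot be truncated, there is no coarea formula producing surfaces which separate the two sides of a crack, and small fragments near the crack can rotate without storing energy. Moreover, the cumulated opening depends on every oscillation in time of the approximations.

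The goal of this paper is to solve the evolution problem for \eqref{eq: intro}--\eqref{eq: intro2} with a free crack path, for densities with an activation threshold, see Theorem \ref{th: main}. For every $d\ge2$, every boundary datum $h\in W^{1,1}(0,T;H^1)$, and every stable initial state, we find $t\mapsto u(t)\in GSBD^2$ such that, at all times,
\begin{align*}
(i)&\ \ E(u(t),\theta(t))\le E(u(t)+v,\theta(t)+|[v]|)\ \text{ for all admissible variations $v$},\\
(ii)&\ \ E(u(t),\theta(t))=E(u(0),\theta(0))+\int_0^t\int_\Omega \C e(u):e(\dot h)\,dx\,ds.
\end{align*}
To our knowledge, this is the first existence result for cohesive crack growth along a free path in linearized elasticity, and the first one for the law \eqref{eq: intro2} with a free path. We do not treat the case $g(0+)=0$, see Remark \ref{rem: threshold}, and we do not impose non-interpenetration.

We take from \cite{CF} the following guiding idea: where a crack first appears, its approximations are close to a single flat sheet, and the threshold should keep them so. We implement this by a Gronwall inequality at almost every point of the limiting crack. Its unknown is the \emph{excess area} of the approximating cracks, and the role of time is played by the cumulated opening at that point. Since the resulting constants do not depend on the number of time steps, no integral representation of $\Gamma$-limits is needed. As a substitute for the coarea formula, we show that some level set of $|u|$ has almost all of its boundary in the jump set. In the plane, separating surfaces were obtained in \cite{FS} from the piecewise Korn inequality \cite{Fr2}. Our argument starts from the Korn inequality for small jump sets by {\sc Cagnetti, Chambolle, and Scardia} \cite{CCS}.

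Section \ref{sec: preli} collects notation and known results. In Section \ref{sec: main} we state and prove the existence theorem, taking the level set estimate for granted. The latter is established in Section \ref{sec: level}.

\section{Notation and preliminaries}\label{sec: preli}

\textbf{Basic notation:} Let $d\ge2$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $B=B_1$. Once a unit vector $\nu$ is given, we set $B^\pm=\{y\in B:\pm y\cdot\nu>0\}$ and $\omega=\Hd(B\cap\nu^\perp)$. The symbols $\chi_E$, $\partial^*E$, and $(E)^1$ stand for the indicator function, the essential boundary, and the points of density one of a set $E$. For $BV$ functions and Caccioppoli partitions we refer to \cite{AFP}. A \emph{rigid motion} is an affine map of $\R^d$ with skew-symmetric gradient. We will use the elementary fact that, for polynomials $p$ of degree at most two, balls $B'$, and $E\subset B'$ with $\Ld(E)\ge\delta\Ld(B')$,
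\begin{align}\label{eq: remez}
\|p\|_{L^\infty(B')}\le C(d,\delta)\|p\|_{L^\infty(E)}.
\end{align}

\textbf{$GSBD$ functions:} Let $U\subset\R^d$ be a bounded Lipschitz domain. The space $GSBD(U)$, its slicing properties, and traces on hypersurfaces are described in \cite{DM}. We set
$$GSBD^2_M(U)=\big\{v\in GSBD(U):\ \|e(v)\|_{L^2(U)}^2+\Hd(J_v)\le M\big\}$$
and denote by $GSBD^2(U)$ the union over all $M>0$. This is a vector space which is stable under multiplication by indicator functions of sets of finite perimeter. Its bounded elements lie in $SBD(U)$. The jump $[v]$ is understood to be zero outside $J_v$. We need three known results, taken from \cite{CC2}, \cite{CC1}, and \cite{CCS}, respectively.

\begin{theorem}[Compactness]\label{th: comp}
Let $(v_n)_n\subset GSBD^2_M(U)$. There are a subsequence, a Caccioppoli partition $(P_i)_i$ of $U$, rigid motions $a_n^i$, and $v\in GSBD^2(U)$ such that $v_n-a_n^i\to v$ a.e.\ in $P_i$, $|a_n^i-a_n^j|\to\infty$ a.e.\ in $U$ for $i\ne j$, and $e(v_n)\rightharpoonup e(v)$ in $L^2$.
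\end{theorem}

\begin{theorem}[Density]\label{th: dens}
Given $v\in GSBD^2(U)$, there are $v_n\in SBV(U;\R^d)$ with $J_{v_n}$ closed in $U$ and $v_n\in W^{1,\infty}(U\setminus J_{v_n};\R^d)$ such that $v_n\to v$ in measure, $e(v_n)\to e(v)$ in $L^2$, and $\Hd(J_{v_n}\triangle J_v)\to0$.
\end{theorem}

\begin{theorem}[Korn inequality]\label{th: korn}
Given $v\in GSBD^2(U)$, there are a rigid motion $a$ and a set $N\subset U$ with $\Ld(N)\le C\Hd(J_v)^{d/(d-1)}$ such that
$$\|\nabla v-\nabla a\|_{L^2(U\setminus N)}+\|v-a\|_{L^{2d/(d-1)}(U\setminus N)}\le C\|e(v)\|_{L^2(U)},$$
where $C$ depends only on $U$.
\end{theorem}

\section{Existence result in $GSBD^2$}\label{sec: main}

\subsection{Formulation of the main result}

Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains. Dirichlet data are imposed on $\Omega'\setminus\overline\Omega$, so that cracks may run along $\Omega'\cap\partial\Omega$. The space of admissible variations is
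$$X=\{v\in GSBD^2(\Omega'):\ v=0\text{ on }\Omega'\setminus\overline\Omega\}.$$
Let $\C(x)$ be a bounded measurable field of symmetric, uniformly positive definite operators on $\R^{d\times d}_{\rm sym}$. We write $Q(e)=\frac12\C e:e$, $\langle e_1,e_2\rangle=\int_{\Omega'}\C e_1:e_2\,dx$, and $\|e\|^2=\langle e,e\rangle$. The surface density $g:[0,\infty]\to[0,\infty)$ satisfies
\begin{itemize}
\item[($g1$)] (activation threshold) $g(0)=0$ and $g(s)=\kappa+\gamma(s)$ for $s>0$, where $\kappa>0$,
\item[($g2$)] (softening) $\gamma$ is concave, nondecreasing, and $L$-Lipschitz on $[0,\infty)$, with $\gamma(0)=0$,
\item[($g3$)] (finite toughness) $g_\infty:=g(\infty)=\lim_{s\to\infty}g(s)<\infty$.
\end{itemize}
Examples are $\gamma(s)=c\min\{s,s_0\}$ and $\gamma(s)=c(1-e^{-s/s_0})$. The choice $\gamma=0$ corresponds to brittle fracture. Since $g$ is concave on $[0,\infty)$,
\begin{align}\label{eq: concave}
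\theta\mapsto g(\theta+s)-g(\theta)\quad\text{and}\quad\theta\mapsto\gamma(\theta+s)-\gamma(\theta)\quad\text{are nonincreasing for all }s\ge0.
\end{align}

A \emph{memory variable} is a Borel function $\theta:\Omega'\to[0,\infty]$ such that $\{\theta>0\}$ is a rectifiable subset of $\overline\Omega$ with finite $\Hd$-measure. Relations between such functions are meant $\Hd$-a.e. For $v\in X$ and Borel sets $A\subset\Omega'$ we let
$$\cS(\theta)=\int_{\Omega'}g(\theta)\,d\Hd,\qquad \cD(\theta,v;A)=\int_{A}\big(g(\theta+|[v]|)-g(\theta)\big)\,d\Hd,$$
and we omit $A$ if $A=\Omega'$. The total energy is $E(u,\theta)=\frac12\|e(u)\|^2+\cS(\theta)$. A pair $(u,\theta)$ is called \emph{stable} if
$$E(u,\theta)\le E(u+v,\theta+|[v]|)\quad\text{for all }v\in X.$$
Finally, if the jump sets of a family $(u(s))_s$ lie, up to negligible sets, in a fixed set of finite $\Hd$-measure, we define as in \cite{CLO}
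$${\rm Var}([u];0,t)=\operatorname*{ess\,sup}_{0=t_0<\dots<t_N=t}\ \sum\nolimits_{j=1}^N|[u(t_j)-u(t_{j-1})]|,$$
the essential supremum being taken with respect to $\Hd$.

\begin{theorem}[Existence of quasistatic evolutions]\label{th: main}
Assume {\rm($g1$)--($g3$)} and let $h\in W^{1,1}(0,T;H^1(\Omega';\R^d))$. Let $(u_0,\theta_0)$ be stable with $u_0-h(0)\in X$ and $\theta_0\ge|[u_0]|$. Then there are $u(t)\in h(t)+X$, $t\in[0,T]$, with $u(0)=u_0$, such that
$$\theta(t):=\theta_0+{\rm Var}([u];0,t)$$
is a well-defined memory variable and, for all $t\in[0,T]$,
\begin{align*}
(i)&\ \ \text{$(u(t),\theta(t))$ is stable},\\
(ii)&\ \ E(u(t),\theta(t))=E(u_0,\theta_0)+\int_0^t\langle e(u(s)),e(\dot h(s))\rangle\,ds.
\end{align*}
Moreover, along a subsequence independent of $t$, the time-discrete evolutions of Section \ref{sec: discrete} satisfy $e(u_n(t))\to e(u(t))$ strongly in $L^2$ and $\cS(\theta_n(t))\to\cS(\theta(t))$ for all $t\in[0,T]$.
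\end{theorem}

If $h(0)=0$, one may take $u_0=0$ and an arbitrary precrack $\theta_0$. In Section \ref{sec: discrete} we construct a candidate for the evolution. After some preparations in Section \ref{sec: tools}, its stability is proved in Section \ref{sec: stability}, which is the core of the paper. The proof is completed in Section \ref{sec: proof}.

\subsection{Time-discrete evolutions}\label{sec: discrete}

Let $t_n^i=iT/n$, $y_n^0=u_0-h(0)$, and $\theta_n^0=\theta_0$. For $i=1,\dots,n$ choose $w\in X$ which minimizes
$$w\mapsto E\big(h(t_n^i)+y_n^{i-1}+w,\ \theta_n^{i-1}+|[w]|\big)$$
up to an error $n^{-2}$, and set $y_n^i=y_n^{i-1}+w$, $\theta_n^i=\theta_n^{i-1}+|[w]|$. We denote by $y_n(t)$ and $\theta_n(t)$ the right-continuous piecewise constant interpolations, and we let $u_n(t)=y_n(t)+h(t)$. Note that $\theta_n(t)\ge|[y_n(t)]|$ and
\begin{align}\label{eq: irrev}
\theta_n(t)\ge\theta_n(s)+|[y_n(t)-y_n(s)]|\quad\text{for }s\le t.
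\end{align}
We use the abbreviations $E_n(t)=E(u_n(t),\theta_n(t))$, $S_n(t)=\cS(\theta_n(t))$, and $h_{s,t}=\int_s^t\|e(\dot h)\|\,dr$. The quantity
$$\rho_n(s,t)=E\big(y_n(t)+h(s),\theta_n(t)\big)-E_n(s)$$
measures how far the state at time $t$ is from being optimal at the earlier time $s$.

\begin{lemma}[A priori estimates]\label{lemma: apriori}
There are $C>0$ and $\eps_n\to0$ such that, for all $s\le t$ and $v\in X$, we have $E_n(t)\le C$ and
\begin{align}
&E_n(t)\le E_n(s)+\int_s^t\langle e(u_n(r)),e(\dot h(r))\rangle\,dr+\eps_n,\label{eq: upper}\\
&E_n(t)\le E\big(u_n(t)+v,\theta_n(t)+|[v]|\big)+\eps_n,\label{eq: stab}\\
&\|e(y_n(t)-y_n(s))\|^2\le4h_{s,t}^2+16\big(S_n(t)-S_n(s)+\eps_n\big).\label{eq: cont}
\end{align}
Moreover, for all $0\le t_0<\dots<t_N\le T$,
\begin{align}\label{eq: rho}
\limsup_{n\to\infty}\sum\nolimits_{j=1}^N\rho_n(t_{j-1},t_j)\le C\max\nolimits_j h_{t_{j-1},t_j}^{1/2}.
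\end{align}
\end{lemma}

\begin{proof}
Between the nodes, $E_n$ has derivative $\langle e(u_n),e(\dot h)\rangle$. At each node it increases by at most $n^{-2}$, by comparison with $w=0$. This gives \eqref{eq: upper} and then $E_n\le C$. At the nodes, \eqref{eq: stab} follows from the triangle inequality for the jumps and from the stability of $(u_0,\theta_0)$. It extends to all $t$ because $h$ is uniformly continuous and \eqref{eq: stab} is trivial if $\|e(v)\|\ge2\|e(u_n(t))\|$.

Let $w=y_n(t)-y_n(s)$ and $\Delta=S_n(t)-S_n(s)$. By \eqref{eq: concave} and \eqref{eq: irrev}, both $\cD(\theta_n(s),w/2)$ and $\cD(\theta_n(t),-w/2)$ are at most $\Delta$. We test \eqref{eq: stab} with $w/2$ at time $s$ and with $-w/2$ at time $t$. Adding the results, we find
$$\tfrac12\|e(w)\|^2+\tfrac12\langle e(h(t)-h(s)),e(w)\rangle\le\tfrac14\|e(w)\|^2+2\Delta+2\eps_n,$$
which implies \eqref{eq: cont}. Finally, \eqref{eq: upper} and \eqref{eq: cont} yield
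$$\rho_n(s,t)\le\int_s^t\langle e(y_n(r)-y_n(t)),e(\dot h(r))\rangle\,dr+\eps_n\le h_{s,t}\big(2h_{s,t}+4\sqrt{\Delta+\eps_n}\big)+\eps_n,$$
and \eqref{eq: rho} follows from the Cauchy--Schwarz inequality.
\end{proof}

We now define the limiting objects. By Helly's theorem we may assume $S_n(t)\to S(t)$ for all $t$. Let $I\subset[0,T]$ be a countable dense set containing $0$, $T$, and the discontinuity points of $S$. After a diagonal extraction, the conclusion of Theorem \ref{th: comp} holds for $(y_n(t))_n$ for every $t\in I$. For each $t\notin I$ it holds along a further subsequence depending on $t$. We call the limit $y(t)$, and we let $\Sigma(t)=\Omega'\cap\bigcup_i\partial^*P_i$ be the interfaces of the corresponding partition. For $t=0$ we take $y(0)=u_0-h(0)$ and $\Sigma(0)=\emptyset$.

Since $y_n(t)=0$ outside $\Omega$, at most one $P_i$ meets $\Omega'\setminus\overline\Omega$ in a set of positive measure, and its rigid motions converge. We may therefore take them to be zero. Then $y(t)\in X$, and we set $u(t)=y(t)+h(t)$. By \eqref{eq: cont} and the continuity of $S$ outside $I$,
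\begin{align}\label{eq: weak}
e(u_n(t))\rightharpoonup e(u(t))\quad\text{in $L^2$ for all }t\in[0,T]
\end{align}
along the subsequence which does not depend on $t$. With $I_t=(I\cap[0,t])\cup\{t\}$ we define
\begin{align}\label{eq: vartheta}
V(t)=\theta_0+\sup\sum\nolimits_{j}|[y(t_j)-y(t_{j-1})]|,\qquad
\vartheta(t)=\begin{cases}\infty&\text{on }\bigcup_{s\in I_t}\Sigma(s),\\ V(t)&\text{elsewhere,}\end{cases}
\end{align}
where the supremum runs over the countably many partitions of $[0,t]$ with nodes in $I_t$.

\subsection{Level sets, cut-off functions, and blow-up}\label{sec: tools}

The following lemma is our replacement for the coarea formula. Its proof is deferred to Section \ref{sec: level}.

\begin{lemma}[Level sets]\label{lemma: level}
Let $(v_k)_k\subset GSBD^2_M(B)$ and $R_k\to\infty$. For large $k$ there are $\tau_k\in(R_k,R_k^2)$ such that $F_k=\{|v_k|>\tau_k\}$ has finite perimeter and
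$$\Hd\big(B\cap\partial^*F_k\cap\{|[v_k]|\le R_k\}\big)\to0.$$
In particular, $\Hd(B\cap\partial^*F_k\setminus J_{v_k})\to0$.
\end{lemma}

As a consequence, sequences which converge only in measure can be cut off.

\begin{corollary}[Cut-off functions]\label{cor: cutoff}
Let $(v_k)_k\subset GSBD^2_M(B)$ converge to $0$ in measure and let $0<\eps<1$. There are $\varphi_k:B\to[0,1]$ with compact support in $B$ and $\varphi_k=1$ on $B_{1-\eps}$ such that $\varphi_kv_k\in GSBD^2(B)$ and
$$\|e(\varphi_kv_k)-\varphi_ke(v_k)\|_{L^2(B)}+\Hd(J_{\varphi_kv_k}\setminus J_{v_k})\to0.$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemma: level} with $R_k\to\infty$ so slowly that $v_k\chi_{B\setminus F_k}\to0$ in $L^2$. Fix $\varphi\in C_c^\infty(B;[0,1])$ with $\varphi=1$ on $B_{1-\eps}$. Since $\Ld(F_k)\to0$, the coarea formula provides $s_k\in(0,1)$ such that $\{\varphi>s_k\}$ has finite perimeter and $\Hd(\partial^*\{\varphi>s_k\}\cap(F_k)^1)\to0$. Take $\varphi_k=\varphi\chi_{B\setminus F_k}+\chi_{F_k\cap\{\varphi>s_k\}}$.
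\end{proof}

Next, we need a lower bound for isotropic surface energies. Results of this type are known \cite{DOT,FPS}. We include the short argument for the version used below.

\begin{lemma}[Lower bound]\label{lemma: lsc}
Let $\psi:[0,\infty)\to[0,\infty)$ be concave, nondecreasing, Lipschitz, and bounded, with $\psi(0)=0$. If $v_k\in GSBD^2(B)$, $e(v_k)\to0$ in $L^1$, and $v_k\to z\chi_{B^+}$ in measure for some $z\in\R^d$, then
$$\liminf_{k\to\infty}\int_{J_{v_k}}\psi(|[v_k]|)\,d\Hd\ge\omega\,\psi(|z|).$$
\end{lemma}

\begin{proof}
We may assume $z\neq0$. As $\psi$ is a superposition of the functions $\min\{\cdot,c\}$ with respect to the measure $-\psi''$, by Fatou's lemma it is enough to consider $\psi=\min\{\cdot,c\}$, and we may suppose $c\le|z|$. Let $(\xi_i)_i$ be an orthonormal eigenbasis of a symmetric orthogonal matrix mapping $\zeta=z/|z|$ to $\nu$. Then $|\zeta\cdot\xi_i|=|\nu\cdot\xi_i|$. Let $f_k^i$ be the truncation of $v_k\cdot\xi_i$ to the interval with endpoints $0$ and $c\,\zeta\cdot\xi_i$. We have $\sum_i|[f_k^i]|^2\le\psi(|[v_k]|)^2$. Slicing and the Cauchy--Schwarz inequality give
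$$\sum\nolimits_i|D_{\xi_i}f_k^i|(B)\le d\,\|e(v_k)\|_{L^1(B)}+\int_{J_{v_k}}\psi(|[v_k]|)\,d\Hd.$$
Since $f_k^i\to c(\zeta\cdot\xi_i)\chi_{B^+}$ in $L^1$, the lower limit of the left-hand side is at least $\sum_i\omega c|\zeta\cdot\xi_i||\nu\cdot\xi_i|=\omega c$.
\end{proof}

In the sequel, $\Xi$ denotes either $\Omega'\cap\partial\Omega$ or a $C^1$ hypersurface in $\Omega$. Near a point $x\in\Xi$ we let $H=\Omega$ in the first case, and we let $H$ be one of the two sides of $\Xi$ in the second case. The half balls $B^\pm$ refer to the normal $\nu$ at $x$ pointing into $H$.

\begin{lemma}[Blow-up]\label{lemma: blowup}
Let $v\in X$. For $\Hd$-a.e.\ $x\in\Xi$ there are rigid motions $b_r^\pm$ and $z\in\R^d$ with $|z|=|[v](x)|$ such that, as $r\to0$,
$$r^{-1/2}\big(v(x+r\,\cdot)-b_r^\pm\big)\to0\ \text{ in measure on }B^\pm,\qquad b_r^+-b_r^-\to z\ \text{ uniformly on }B.$$
One can take $b_r^+=b_r^-$ if $z=0$, and $b_r^-=0$ if $x\in\partial\Omega$.
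\end{lemma}

\begin{proof}
At $\Hd$-a.e.\ $x\in\Xi$ the two traces of $v$ exist, and $\int_{B_r(x)}|e(v)|^2+\Hd(B_r(x)\cap J_v\setminus\Xi)=o(r^{d-1})$. We apply Theorem \ref{th: korn} to $r^{-1/2}v(x+r\,\cdot)$ on $\{y\in B:\pm y\cdot\nu>\delta\}$ and let $\delta\to0$ slowly. This yields $b_r^\pm$, and these converge to the traces by \eqref{eq: remez}. At a.e.\ $x\notin J_v$ we also have $\Hd(B_r(x)\cap J_v)=o(r^{d-1})$, and Theorem \ref{th: korn} can be used on $B$. If $x\in\partial\Omega$, then $r^{-1/2}b_r^-\to0$ because $v=0$ outside $\Omega$, so $b_r^-$ can be replaced by $0$.
\end{proof}

\subsection{Stability of the limit}\label{sec: stability}

Recall \eqref{eq: vartheta}. This subsection is devoted to the following result.

\begin{theorem}[Lower bound and stability]\label{th: stability}
For every $t\in[0,T]$ we have $\cS(\vartheta(t))\le S(t)$, and $(u(t),\vartheta(t))$ is stable.
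\end{theorem}

Let us explain the idea. We observe the discrete evolution only at the nodes of a fixed partition, where it is almost optimal by \eqref{eq: rho}, and we zoom in at a point of the limiting crack. Suppose that the rescaled crack has area $1+A$. Then an increment of the opening of size $\sigma$ is carried by a single sheet, except on a set of area of order $A$. The energy that can be gained or lost by deviating from this sheet is thus of order $\sigma A$, whereas new area costs $\kappa$. Hence $A$ grows at most exponentially in the cumulated opening, starting from a value which vanishes as the partition is refined.

\begin{proof}
The case $t=0$ is trivial. Fix $t>0$, work along the subsequence associated with $t$, and write $\vartheta=\vartheta(t)$, $\Gamma=\{\vartheta>0\}$. As the statement does not involve $n$, we may extract further subsequences. We thus assume that, for all $s\in I_t$, the measures
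$$\alpha_n(s)=\Hd|_{\{\theta_n(s)>0\}},\qquad\mu_n(s)=g(\theta_n(s))\Hd,\qquad\beta_n(s)=\mu_n(s)+Q(e(u_n(s)))\Ld$$
converge weakly$^*$ in $\Omega'$ to $\alpha(s)$, $\mu(s)$, and $\beta(s)$.

\emph{Step 1 (Localization of the minimality).} Consider a partition $0=t_0<\dots<t_N=t$ in $I_t$ and let $w_n^j=y_n(t_j)-y_n(t_{j-1})$. For a ball $U\subset\subset\Omega'$ we define
\begin{align*}
\delta_n^j(U)=\sup_v\Big(&\int_UQ\big(e(u_n(t_{j-1})+w_n^j)\big)\,dx+\mu_n(t_j)(U)-\mu_n(t_{j-1})(U)\\
&-\int_UQ\big(e(u_n(t_{j-1})+v)\big)\,dx-\cD(\theta_n(t_{j-1}),v;U)\Big),
\end{align*}
where $v\in X$ and $\{v\ne w_n^j\}\subset\subset U$. By \eqref{eq: irrev} we have $\mu_n(t_j)-\mu_n(t_{j-1})\ge\cD(\theta_n(t_{j-1}),w_n^j;\cdot)$. Hence $\delta_n^j$ is nonnegative and increasing in $U$. Competitors in disjoint balls $U_i$ can be combined, so \eqref{eq: stab} yields
\begin{align}\label{eq: superadd}
\sum\nolimits_i\delta_n^j(U_i)\le\rho_n(t_{j-1},t_j)+\eps_n.
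\end{align}

Choose an increasing sequence of partitions $\Pi_l$ exhausting $I_t$ for which the right-hand side of \eqref{eq: rho} is at most $4^{-l}$. For the partition $\Pi_l$ let $\delta_n=\sum_j\delta_n^j$ and
$$\eta_l(x)=\limsup_{r\to0}\limsup_{n\to\infty}\frac{\delta_n(B_r(x))}{\omega r^{d-1}}.$$
We may suppose that $\delta_n(U)$ converges for all $l$ and all balls $U$ with rational center and radius. Each point with $\eta_l(x)>2^{-l}$ lies in arbitrarily small balls of this kind with $\lim_n\delta_n(U)\ge c\,2^{-l}({\rm diam}\,U)^{d-1}$. The $5r$-covering theorem and \eqref{eq: superadd} give $\Hd(\{\eta_l>2^{-l}\})\le C2^{-l}$. Consequently,
\begin{align}\label{eq: eta}
\lim\nolimits_{l\to\infty}\eta_l(x)=0\quad\text{for $\Hd$-a.e. }x\in\Omega'.
\end{align}

\emph{Step 2 (Blow-up sequences).} Up to a negligible set, $\Gamma$ is covered by countably many hypersurfaces $\Xi$ as above. Therefore, $\Hd$-a.e.\ $x\in\Gamma$ lies on such a $\Xi$, satisfies \eqref{eq: eta}, and has the following properties for all $s,s'\in I_t$.
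\begin{itemize}
\item The blow-ups at $x$ of $\alpha(s)$, $\mu(s)$, $\beta(s)$ are $\Hd|_{\nu^\perp}$ multiplied by the respective densities $\alpha_x(s)$, $\mu_x(s)$, $\beta_x(s)$ with respect to $\Hd|_\Xi$. Moreover, $\int_{B_r(x)}|e(h(s))|^2=o(r^{d-1})$.
\item The function $\theta_0|_\Xi$ is approximately continuous at $x$, $\beta_x(0)=\mu_x(0)=g(\theta_0(x))$, and $\alpha_x(0)=1$ if $\theta_0(x)>0$.
\item Lemma \ref{lemma: blowup} applies at $x$ to $y(s)$ and to $y(s')-y(s)$.
\item If $x\notin\Sigma(s)$, then $x$ is a point of density one of a component of the partition associated with $y(s)$. Otherwise, two different components fill $B^+$ and $B^-$ in the blow-up, see \cite[Theorem 4.17]{AFP}.
\end{itemize}

Fix such a point. A \emph{blow-up sequence} consists of arbitrary radii $r_k\to0$ and arbitrary indices $n_k\ge\bar n_k$. Here, $\bar n_k$ is chosen by a diagonal argument, depending on the radii, so that the limits $n\to\infty$ below are attained with errors which vanish after rescaling. From now on the index $k$ refers to $n=n_k$ and to the change of variables $\xi\mapsto x+r_k\xi$, $\xi\in B$. In this way we obtain $y_k(s)$, $w_k^j$, $\theta_k(s)$, and the subsets $\Gamma_k(s)=\{\theta_k(s)>0\}$, $\Omega_k$, $H_k$, $\Xi_k$ of $B$. Let $\m=\omega^{-1}\Hd|_B$.

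Along a blow-up sequence, the rescaled measures $\alpha_{n_k}(s)$, $\mu_{n_k}(s)$, $\beta_{n_k}(s)$ converge weakly$^*$ to the above multiples of $\Hd|_{\nu^\perp}$. In particular,
$$\m(\Gamma_k(s))\to\alpha_x(s),\qquad\int g(\theta_k(s))\,d\m\to\mu_x(s),\qquad\|e(y_k(s))\|_{L^2(B)}^2\le Cr_k,$$
and the rescaled measures give mass at most $C\eps+o(1)$ to $B\setminus B_{1-\eps}$. Here $C$ may depend on $x$ and $s$. For each $l$, the upper limit of $\delta_{n_k}(B_{r_k}(x))/(\omega r_k^{d-1})$ is at most $\eta_l(x)$.

Suppose that $x$ belongs to none of the sets $\Sigma(s)$, $s\in I_t$. We add the rigid motions of Theorem \ref{th: comp} to those of Lemma \ref{lemma: blowup}. For $w_k=w_k^j$ this gives rigid motions $a_k^\pm$ with
\begin{align}\label{eq: rigid}
\begin{split}
&r_k^{-1/2}(w_k-a_k^\pm)\to0\text{ in measure on }B^\pm,\qquad a_k^+-a_k^-\to z\text{ uniformly on }B,\\
&a_k^+=a_k^-\ \text{ if }z=0,\qquad a_k^-=0\ \text{ if }x\in\partial\Omega,
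\end{split}
\end{align}
where $|z|=|[y(t_j)-y(t_{j-1})](x)|$. If instead $x\in\Sigma(s)$, the same reasoning gives rigid motions $a_k^-$, equal to zero if $x\in\partial\Omega$, such that
\begin{align}\label{eq: escape}
y_k(s)-a_k^-\to0\text{ in measure on }B^-,\qquad|y_k(s)-a_k^-|\to\infty\text{ in measure on }B^+.
\end{align}

\emph{Step 3 (Competitors).} We call sets of finite perimeter $P_k\subset\Omega_k$ \emph{admissible} if $P_k\to B^+$ in measure and their boundaries $T_k=B\cap\partial^*P_k$ satisfy $\m(T_k\setminus(\Gamma_k(t)\cup\Xi_k))\to0$. For instance, $P_k=H_k$ is admissible. By lower semicontinuity of the perimeter, $\liminf_k\m(T_k)\ge1$.

Let $w_k$ vanish outside $\Omega_k$ and satisfy \eqref{eq: rigid}, $\|e(w_k)\|_{L^2(B)}^2\le Cr_k$, and $\m(J_{w_k}\setminus(\Gamma_k(t)\cup\Xi_k))\to0$. Given admissible sets and $\eps>0$, let $p_k=a_k^-+(a_k^+-a_k^-)\chi_{P_k}$. We apply Corollary \ref{cor: cutoff} to $r_k^{-1/2}(p_k-w_k)$ and define
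$$v_k=w_k+\varphi_k(p_k-w_k).$$
Then $\{v_k\ne w_k\}\subset\subset B$, $v_k=0$ outside $\Omega_k$, and $v_k=p_k$ on $B_{1-\eps}$. Moreover, $\m(J_{v_k}\setminus B_{1-\eps})\le C\eps+o(1)$. As $g$ is bounded, and Lipschitz on $(0,\infty)$, we obtain for all $s\in I_t$
\begin{align}\label{eq: competitor}
\begin{split}
(i)&\ \ r_k^{-1/2}\|e(v_k)-(1-\varphi_k)e(w_k)\|_{L^2(B)}\to0,\\
(ii)&\ \ \omega^{-1}\cD(\theta_k(s),v_k;B)\le\int_{T_k}\big(g(\theta_k(s)+|z|)-g(\theta_k(s))\big)\,d\m+C\eps+o(1).
\end{split}
\end{align}

\emph{Step 4 (The local claim).} We claim that
\begin{align}\label{eq: claim1}
\mu_x(t)\ge g(\vartheta(x)),
\end{align}
and that, for each $\eps>0$, every blow-up sequence has a subsequence with admissible sets such that
\begin{align}\label{eq: claim2}
\limsup_{k\to\infty}\int_{T_k}\big(g(\theta_k(t)+\sigma)-g(\theta_k(t))\big)\,d\m\le g(\vartheta(x)+\sigma)-g(\vartheta(x))+\eps\quad\text{for all }\sigma>0.
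\end{align}

Suppose first that $x\in\Sigma(s)$ for some $s\in I_t$. We apply Lemma \ref{lemma: level} to $y_k(s)-a_k^-$ with $R_k\to\infty$ slowly. By \eqref{eq: escape} the sets $P_k=F_k$ are admissible, and $\theta_k(t)\ge|[y_k(s)]|>R_k$ on $T_k$ up to a set of vanishing $\m$-measure. Thus $\mu_x(t)\ge g_\infty$ and the left-hand side of \eqref{eq: claim2} is zero. If $\theta_0(x)=\infty$, the same holds with $P_k=H_k$.

In Steps 5--7 we treat the remaining points. For the partition $\Pi_l$ let
$$\sigma_0=\theta_0(x),\qquad\sigma_j=|[y(t_j)-y(t_{j-1})](x)|,\qquad\Theta_j=\sum\nolimits_{i=0}^j\sigma_i,\qquad\Theta_{-1}=0.$$
Then $\Theta_N\uparrow\vartheta(x)>0$ as $l\to\infty$. We fix $l$ with $\Theta_N>0$, and let $b$ be the first index with $\sigma_b>0$. We write $\eta=\eta_l(x)$, $\theta_k^j=\theta_k(t_j)$, $\Gamma_k^j=\Gamma_k(t_j)$, and we introduce the \emph{excess area}
$$A_j=\alpha_x(t_j)-1.$$
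Passing to a subsequence, we assume that the finitely many bounded quantities appearing in Steps 5 and 6 converge as $k\to\infty$.

\emph{Step 5 (Lower bound for the energy).} Let $j\ge1$ with $\sigma_j>0$. We apply Lemma \ref{lemma: level} to $r_k^{-1/2}(w_k^j-a_k^\pm)$ with $R_k=r_k^{-1/8}$. This gives sets
$$F_k^\pm=\{|w_k^j-a_k^\pm|\le\tau_k^\pm\},\qquad r_k^{3/8}\le\tau_k^\pm\le r_k^{1/4},$$
with $\m(\partial^*F_k^\pm\setminus\Gamma_k^j)\to0$. By \eqref{eq: rigid} they are disjoint for large $k$, and $F_k^\pm\to B^\pm$ in measure. Each of the two boundaries has $\m$-measure at least $1-o(1)$. Hence $G_k^j:=\Gamma_k^j\cap\partial^*F_k^+\cap\partial^*F_k^-$ satisfies
\begin{align}\label{eq: good}
\lim\nolimits_k\m(G_k^j)\ge2-\alpha_x(t_j)=1-A_j.
\end{align}
At a.e.\ point of $G_k^j$ the sets $F_k^+$ and $F_k^-$ lie on opposite sides, so $|[w_k^j]|=\sigma_j+o(1)$ uniformly on $G_k^j$.

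If $\sigma_0>0$, then $A_0=0$, and we choose $G_k^0\subset\Xi_k\cap\Gamma_k^0$ with $\m(G_k^0)\to1$ on which $\theta_k^0=\sigma_0+o(1)$ uniformly. If $\sigma_j=0$, we let $G_k^j=\Gamma_k^j$.

We fix the admissible sets once and for all, namely at the index $b$. If $b\ge1$, let $P_k=B\setminus F_k^-$ with $F_k^-$ as constructed for $j=b$. If $b=0$, let $P_k=H_k$. In both cases $\m(T_k\setminus\Gamma_k^b)\to0$. This shows $0\le A_b\le\dots\le A_N$. Thus \eqref{eq: good} holds for all $j\ge b$, and
\begin{align}\label{eq: sheet}
\lim\nolimits_k\m(T_k)\le1+A_b,\qquad\lim\nolimits_k\m(T_k\setminus G_k^j)\le2A_j\quad\text{for }j\ge b.
\end{align}

We now record only the part of the opening which is carried by the sets $G_k^j$. Let $\zeta_k^j=\sum_{i=0}^j\sigma_i\chi_{G_k^i}$ and $\zeta_k^{-1}=0$. By \eqref{eq: irrev},
\begin{align}\label{eq: zeta}
\zeta_k^j\le\Theta_j,\qquad\zeta_k^j\le\theta_k^j+o(1)\quad\text{uniformly}.
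\end{align}
Set $\psi_i=\gamma(\Theta_{i-1}+\cdot)-\gamma(\Theta_{i-1})$. For $j\ge\max\{b,1\}$, \eqref{eq: irrev}, \eqref{eq: zeta}, and \eqref{eq: concave} yield on $\Gamma_k^j$
$$\gamma(\theta_k^j)+o(1)\ge\gamma(\zeta_k^{j-1}+|[w_k^j]|)\ge\sum\nolimits_{b\le i<j}\psi_i(\sigma_i)\chi_{G_k^i}+\psi_j(|[w_k^j]|).$$
We integrate, using \eqref{eq: good} for the sum and Lemma \ref{lemma: lsc}, applied to $w_k^j-a_k^-$, for the last term. Since $\sum_{i\le j}\psi_i(\sigma_i)=\gamma(\Theta_j)$ and $\psi_i(\sigma_i)\le L\sigma_i$, we get
\begin{align}\label{eq: lower}
\beta_x(t_j)\ge\mu_x(t_j)\ge g(\Theta_j)+\kappa A_j-L\sum\nolimits_{b\le i<j}\sigma_iA_i\quad\text{for }j\ge b.
\end{align}
(For $j=b=0$ this holds by the choice of $x$.) It is important that the sum does not contain the index $j$.

\emph{Step 6 (Upper bound for the energy).} Let $j\ge1$, and use the function $v_k$ of Step 3, for $w_k=w_k^j$ and any admissible sets with boundaries $T_k'$, in the definition of $\delta_{n_k}^j(B_{r_k}(x))$. By \eqref{eq: competitor}(i), the strain of the competitor is, up to a negligible error, the convex combination with weights $\varphi_k$ and $1-\varphi_k$ of the strains of $u_{n_k}(t_{j-1})$ and $u_{n_k}(t_{j-1})+w_{n_k}^j$. The latter function differs from $u_{n_k}(t_j)$ by $h(t_j)-h(t_{j-1})$, whose strain is negligible as well. As $\varphi_k=1$ on $B_{1-\eps}$, the rescaled elastic energy of the competitor exceeds that of $u_{n_k}(t_{j-1})$ by at most $C\eps+o(1)$. Using \eqref{eq: competitor}(ii) and letting $k\to\infty$, then $\eps\to0$, we find
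\begin{align}\label{eq: step}
\beta_x(t_j)\le\beta_x(t_{j-1})+\lim_k\int_{T_k'}\big(g(\theta_k^{j-1}+\sigma_j)-g(\theta_k^{j-1})\big)\,d\m+\eta^j,
\end{align}
where $\eta^j\ge0$ and $\sum_j\eta^j\le\eta$.

For $1\le j\le b$ we use the sets $H_k$. By \eqref{eq: concave} the limit in \eqref{eq: step} is then at most $g(\sigma_j)$. Thus $\beta_x(t_b)\le g(\Theta_b)+\sum_{j\le b}\eta^j$, and \eqref{eq: lower} gives
\begin{align}\label{eq: birth}
\kappa A_b\le\eta.
\end{align}

For $j>b$ we use the sets $P_k$ of Step 5. Since $T_k$ lies in $\Gamma_k^{j-1}$ up to a set of vanishing measure, the threshold is not paid again. By \eqref{eq: concave} and \eqref{eq: zeta}, the integrand in \eqref{eq: step} may be replaced by
$$c_k^j:=\gamma(\zeta_k^{j-1}+\sigma_j)-\gamma(\zeta_k^{j-1})\le L\sigma_j.$$
Note that $c_k^b=\gamma(\Theta_b)$ and $c_k^i\chi_{G_k^i}=\gamma(\zeta_k^i)-\gamma(\zeta_k^{i-1})$. Summing, we obtain pointwise
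$$\gamma(\Theta_b)+\sum_{b<i\le j}c_k^i=\gamma(\zeta_k^{j-1}+\sigma_j)+\sum_{b\le i<j}c_k^i\chi_{B\setminus G_k^i}\le\gamma(\Theta_j)+L\sum_{b\le i<j}\sigma_i\chi_{B\setminus G_k^i}.$$
We integrate over $T_k$. Then \eqref{eq: sheet} and \eqref{eq: step} imply
\begin{align}\label{eq: upper2}
\beta_x(t_j)\le g(\Theta_j)+\eta+g_\infty A_b+2L\sum\nolimits_{b\le i<j}\sigma_iA_i\quad\text{for }j\ge b.
\end{align}

\emph{Step 7 (Gronwall argument).} Combining \eqref{eq: lower}, \eqref{eq: birth}, and \eqref{eq: upper2}, we arrive at
$$\kappa A_j\le(1+g_\infty/\kappa)\,\eta+3L\sum\nolimits_{b\le i<j}\sigma_iA_i.$$
By the discrete Gronwall lemma,
\begin{align}\label{eq: gronwall}
A_j\le\kappa^{-1}(1+g_\infty/\kappa)\,\eta\,\exp(3L\Theta_{j-1}/\kappa)\quad\text{for }j\ge b.
\end{align}

As $\vartheta(x)$ may be infinite, we stop at a finite level. Fix $K>0$, and let $j$ be the first index with $\Theta_j>K$, or $j=N$ if there is none. Then $\Theta_{j-1}\le K$ and $\Theta_j\ge\Theta_*:=\min\{\Theta_N,K\}$. By \eqref{eq: gronwall}, $A_j\le C_K\eta$ with $C_K$ independent of $l$. Now \eqref{eq: lower} gives
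\begin{align}\label{eq: end1}
\mu_x(t)\ge\mu_x(t_j)\ge g(\Theta_*)-C_K\eta.
\end{align}
Next, we observe that
$$\gamma(\Theta_j)-\gamma(\zeta_k^j)\le L\sum\nolimits_{b\le i<j}\sigma_i\chi_{B\setminus G_k^i}+g_\infty\chi_{B\setminus G_k^j}.$$
Since $\theta_k(t)\ge\theta_k^j$, we deduce from \eqref{eq: concave}, \eqref{eq: sheet}, and \eqref{eq: zeta} that
\begin{align}\label{eq: end2}
\limsup_k\int_{T_k}\big(g(\theta_k(t)+\sigma)-g(\theta_k(t))\big)\,d\m&\le\limsup_k\int_{T_k}\big(\gamma(\Theta_j+\sigma)-\gamma(\zeta_k^j)\big)\,d\m\notag\\
&\le g(\Theta_*+\sigma)-g(\Theta_*)+C_K\eta.
\end{align}
Choose first $K$ and then $l$ large. In view of \eqref{eq: eta}, the estimates \eqref{eq: end1}--\eqref{eq: end2} prove \eqref{eq: claim1}--\eqref{eq: claim2}.

\emph{Step 8 (Conclusion).} Integration of \eqref{eq: claim1} gives $\cS(\vartheta)\le\mu(t)(\Omega')\le S(t)$. In particular, $\vartheta$ is a memory variable.

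Let $v\in X$, $\eps>0$, and $f=g(\vartheta+|[v]|)-g(\vartheta)$. We assert that for a.e.\ $x\in\Gamma\cap J_v$, all small $r$, and all $n\ge n(x,r)$, there is $v'\in X$ with $\{v'\ne v\}\subset\subset B_r(x)$ and
\begin{align}\label{eq: transfer}
\int_{B_r(x)}|e(v'-v)|^2\le\eps\,\omega r^{d-1},\qquad\cD(\theta_n(t),v';B_r(x))\le(f(x)+2\eps)\,\omega r^{d-1}.
\end{align}
Otherwise, \eqref{eq: transfer} would fail along a blow-up sequence. But by Lemma \ref{lemma: blowup}, Step 3 applies to $w_k=v(x+r_k\,\cdot)$, and here $\|e(w_k)\|^2_{L^2(B)}=o(r_k)$. Thus \eqref{eq: competitor}, with a sufficiently thin annulus and the sets from \eqref{eq: claim2}, gives a contradiction.

By Vitali's covering theorem we find finitely many disjoint balls $B_{r_i}(x_i)$ of this kind which cover $\Gamma\cap J_v$ up to a set of $\Hd$-measure $\eps$, and such that
$$\sum\nolimits_i\omega r_i^{d-1}\le2\Hd(J_v),\qquad f(x_i)\,\omega r_i^{d-1}\le\cD(\vartheta,v;B_{r_i}(x_i))+\eps\,\omega r_i^{d-1}.$$
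For large $n$, let $v_n$ be obtained by modifying $v$ in each of these balls. On $J_v\setminus\Gamma$ we have $g(\theta_n(t)+|[v]|)-g(\theta_n(t))\le g(|[v]|)=f$. Therefore,
$$\|e(v_n-v)\|^2\le C\eps,\qquad\cD(\theta_n(t),v_n)\le\cD(\vartheta,v)+C\eps,$$
with $C$ independent of $\eps$ and $n$. We insert $v_n$ in \eqref{eq: stab}, expand the square, and use \eqref{eq: weak}. Letting $n\to\infty$ and $\eps\to0$, we obtain
$$0\le\langle e(u(t)),e(v)\rangle+\tfrac12\|e(v)\|^2+\cD(\vartheta,v).$$
This is the stability of $(u(t),\vartheta)$.
\end{proof}

\subsection{Proof of Theorem \ref{th: main}}\label{sec: proof}

It remains to derive the energy balance and to identify the memory variable.

\begin{proof}[Proof of Theorem \ref{th: main}]
\emph{Step 1 (Energy balance).} Let $W(t)$ denote the right-hand side of (ii). Consider a partition of $[0,t]$ in $I_t$, and set $w^j=y(t_j)-y(t_{j-1})$ and $V^j=\theta_0+\sum_{i\le j}|[w^i]|\le\vartheta(t_j)$. By \eqref{eq: concave} we have $\cD(\vartheta(t_{j-1}),w^j)\le\cS(V^j)-\cS(V^{j-1})$. Testing the stability at time $t_{j-1}$ with $w^j$, we thus get
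$$E(u(t_j),V^j)-E(u(t_{j-1}),V^{j-1})\ge\int_{t_{j-1}}^{t_j}\langle e(y(t_j)+h(r)),e(\dot h(r))\rangle\,dr.$$
By \eqref{eq: weak}, the estimate \eqref{eq: cont} passes to the limit. As in the proof of \eqref{eq: rho}, it allows us to replace $y(t_j)$ by $y(r)$, with a total error that vanishes as the partition is refined. Hence $E(u(t),V(t))\ge W(t)$. Using Theorem \ref{th: stability}, \eqref{eq: weak}, and \eqref{eq: upper} with dominated convergence, we find
$$W(t)\le E(u(t),V(t))\le E(u(t),\vartheta(t))\le\tfrac12\|e(u(t))\|^2+S(t)\le\liminf_nE_n(t)\le\limsup_nE_n(t)\le W(t).$$
All inequalities are therefore equalities. We conclude that $e(u_n(t))\to e(u(t))$ strongly in $L^2$ and that, for all $t$,
\begin{align}\label{eq: equal}
E(u(t),\vartheta(t))=W(t),\qquad\cS(\vartheta(t))=S(t),\qquad g(V(t))=g(\vartheta(t)).
\end{align}

\emph{Step 2 (The cumulated opening).} Fix $t$ and let $U=\{g(\vartheta(t))<g_\infty\}$. We show that
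\begin{align}\label{eq: irrev2}
\vartheta(s')\ge\vartheta(s)+|[y(s')-y(s)]|\quad\text{on $U$, for all }s<s'\le t.
\end{align}
For $s\in I$ this holds everywhere by \eqref{eq: vartheta}. For $s\notin I$ let $\vartheta^-=\sup\{\vartheta(r):r\in I,\ r<s\}$. Then $\vartheta^-\le\min\{\vartheta(s),\vartheta(t)\}$. As $S$ is continuous at $s$, \eqref{eq: equal} implies $g(\vartheta^-)=g(\vartheta(s))$. By concavity, $g$ is strictly increasing as long as $g<g_\infty$. Hence $\vartheta^-=\vartheta(s)<\infty$ on $U$. For $r\in I$ with $r<s$ we have on $U$
$$|[y(s')-y(s)]|\le\big(\vartheta(s')-\vartheta(r)\big)+\big(\vartheta(s)-\vartheta(r)\big),$$
and $r\uparrow s$ gives \eqref{eq: irrev2}.

For $t=T$, \eqref{eq: irrev2} shows that each $J_{u(s)}$ lies in $\{\vartheta(T)>0\}$ up to a negligible set. Thus $\theta(t)$ is a well-defined memory variable. We have $\theta(t)\ge V(t)$, and $\theta(t)\le\vartheta(t)$ on $U$ by \eqref{eq: irrev2}. Together with \eqref{eq: equal}, this yields $\theta(t)=\vartheta(t)$ on $U$ and $g(\theta(t))=g(\vartheta(t))=g_\infty$ outside $U$. Replacing $\vartheta(t)$ by $\theta(t)$ therefore changes neither $\cS$ nor $\cD$. The statement follows from Theorem \ref{th: stability} and \eqref{eq: equal}.
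\end{proof}

\begin{remark}\label{rem: threshold}
The constants in \eqref{eq: gronwall} blow up as $\kappa\to0$. This reflects a real obstruction, since for $g(0+)=0$ limits of quasistatic evolutions need not be stable. Consider a bar of unit length and stiffness, and a smooth increasing $g$ with $g(0)=0$ and $-1\le g''<0$. Under a growing elongation $g'(\theta)+2\theta$, the state with stress $g'(\theta)$ and two cracks of equal opening $\theta$ satisfies the energy balance. It is stable because $g(\theta+s)-g(\theta)\ge g'(\theta)s-s^2/2$. When the two cracks merge, we obtain one crack of opening $2\theta$ under the stress $g'(\theta)>g'(2\theta)$, which is not stable. We leave the existence problem for $\kappa=0$ open.
\end{remark}

\section{Level sets of $GSBD^2$ functions}\label{sec: level}

We finally prove Lemma \ref{lemma: level}. The gradient of a rigid motion $a$ is not controlled by the energy, but the quotient $|\nabla a|/|a|$ is. Indeed, if $\nabla a\neq0$, projection onto a suitable invariant plane of $\nabla a$ shows that $|a(x)|\ge c|\nabla a|\,{\rm dist}(x,Z)$ for an affine subspace $Z$ of codimension two. Hence, for all cubes $q$ of side $\ell$,
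\begin{align}\label{eq: axis}
\int_q\big(\ell|\nabla a|/|a|\big)^p\,dx\le C(d,p)\,\ell^d\quad\text{for }1\le p<2,
\end{align}
where the quotient is read as zero if $\nabla a=0$. We extend this bound to functions with jumps.

\begin{lemma}[Weighted gradient estimate]\label{lemma: weighted}
Let $v\in GSBD^2_M(B)$ have the regularity of the approximations in Theorem \ref{th: dens}. Then, with $C_M$ depending only on $d$ and $M$,
$$\int_B\frac{|\nabla v|}{1+|v|}\,dx\le C_M.$$
\end{lemma}

The proof compares rigid motions across scales by means of segments which avoid the jump set. Recovering a rigid motion from the values at the vertices of a simplex is a known device in this context, see \cite{AT,CCF}. We select the vertices by an averaging argument which is called dependent random choice in combinatorics \cite{FoS}.

\begin{proof}
Extend $v$ by zero and let $J=J_v\cup\partial B$. In this proof, $|E|$ stands for $\Ld(E)$, and $C$ depends only on $d$. We consider the dyadic cubes $q$ of side $\ell=\ell(q)\le1$ which meet $B$. Let $B_q$ and $2B_q$ be the concentric balls of radii $2d\ell$ and $4d\ell$, and let $e_q^2$ be the mean of $|e(v)|^2$ over $2B_q$.

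\emph{Step 1 (Bad cubes).} For $x\notin J$ and a unit vector $\xi$, let $\lambda(x,\xi)$ be the length of the component of $(x+\R\xi)\setminus J$ containing $x$. It is infinite for $x\notin\overline B$. On each line, the integral of $1/\lambda$ counts the components lying in $B$. Thus
$$\int_{B}\frac{dx}{\lambda(x,\xi)}\le\int_{\xi^\perp}\#\big(J\cap(y+\R\xi)\big)\,d\Hd(y)\le\Hd(J).$$
Let $Y_\ell$ be the set of all $x$ with $\lambda(x,\xi)\le2\ell$ for more than half of the directions $\xi$. Summation over dyadic $\ell$ gives $\sum_\ell|Y_\ell|/\ell\le8\Hd(J)$.

Let $\tau>0$ be a dimensional constant to be fixed below. We call $q$ \emph{bad} if $\ell=1$ or $|Y_\ell\cap B_q|>\tau|B_q|$, and \emph{good} otherwise. At each scale the balls $B_q$ have bounded overlap. Hence
\begin{align}\label{eq: packing}
\sum\nolimits_{q\text{ bad}}\ell(q)^{d-1}\le C_M.
\end{align}

\emph{Step 2 (Rigid motions on good cubes).} Let $q$ be good. If $x\notin Y_\ell\cup J$, then the segment $[x,y]$ avoids $J$ for at least a quarter of the points $y\in B_\ell(x)$. For almost all such pairs,
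$$|(v(x)-v(y))\cdot(x-y)|\le\ell^2\int_0^1|e(v)|(x+s(y-x))\,ds.$$
The integral of the right-hand side over $x\in B_q$ and $y\in B_\ell(x)$ is at most $C\ell^{2d+2}e_q$. We write $x\sim_qy$ if $|x-y|<\ell$ and
\begin{align}\label{eq: edge}
|(v(x)-v(y))\cdot(x-y)|\le\Lambda\ell^2e_q.
\end{align}
By Chebyshev's inequality, for $\Lambda=\Lambda(d,\tau)$ large there is $Z_q\subset B_q$ with $|Z_q|\le2\tau|B_q|$ and
\begin{align}\label{eq: degree}
|\{y:x\sim_qy\}|\ge\tfrac18|B_\ell|=:2c_0|2B_q|\quad\text{for all }x\in B_q\setminus Z_q.
\end{align}
Note that $c_0$ depends only on $d$. Let $c_1=\frac14c_0(2c_0)^{d+1}$. We claim that each $P\subset B_q\setminus Z_q$ with $|P|\ge\frac12c_0|B_q|$ admits a rigid motion $a$ with
\begin{align}\label{eq: cluster}
|\{x\in P:|v(x)-a(x)|\le C\Lambda\ell e_q\}|\ge c_1|B_q|.
\end{align}

To see this, pick $y_0,\dots,y_d\in2B_q$ independently and uniformly, and let $P^*=\{x\in P:x\sim_qy_i\text{ for all }i\}$. By \eqref{eq: degree} the expected value of $|P^*|$ is at least $2c_1|B_q|$. Thus $|P^*|\ge c_1|B_q|$ with probability at least $c_1$. For $c=c(d)$ small we can therefore fix points for which, in addition, $|\det(y_1-y_0,\dots,y_d-y_0)|\ge c\ell^d$.

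Subtracting the expressions in \eqref{eq: edge} for $y_i$ and $y_0$, we see that $v(x)\cdot(y_i-y_0)$ is an affine function of $x\in P^*$, up to an error $2\Lambda\ell^2e_q$. Hence there is an affine map $f$ with $|v-f|\le C\Lambda\ell e_q$ on $P^*$. By \eqref{eq: edge} again, the quadratic polynomial $(f(x)-v(y_0))\cdot(x-y_0)$ is bounded by $C\Lambda\ell^2e_q$ on $P^*$. Then \eqref{eq: remez} gives $|e(f)|\le C\Lambda e_q$, and \eqref{eq: cluster} follows.

We now fix $\tau=c_1/4$. Given a large dimensional constant $\Lambda'$, we say that a rigid motion $a$ \emph{fits} $q$ if the set
$$P_q(a)=\{x\in B_q:|v(x)-a(x)|\le\Lambda'\ell e_q\}$$
has measure at least $4\tau|B_q|$. In particular, the motion in \eqref{eq: cluster} fits $q$.

Let $\mathcal{A}_q$ be a maximal family of motions fitting $q$ whose sets $P_q(a)$ have pairwise intersections of measure at most $\tau^2|B_q|$. By the inclusion-exclusion principle, $\#\mathcal{A}_q\le1/\tau$. By maximality and \eqref{eq: remez}, every motion which fits $q$ differs on $B_q$ by at most $C\ell e_q$ from an element of $\mathcal{A}_q$.

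\emph{Step 3 (Passage to the next scale).} Let $q$ and its parent $q'$ be good, and let $a$ fit $q$. We show that some $a'$ fits $q'$ and satisfies
\begin{align}\label{eq: chain}
\|a-a'\|_{L^\infty(B_{q'})}\le C\ell(q')e_{q'}.
\end{align}
The set $P=P_q(a)\setminus Z_q$ has measure at least $2\tau|B_q|$. If $x\in P$ and $x\sim_qy$, then $y\in B_{q'}$. Since $|B_{q'}|=|2B_q|$, Fubini's theorem and \eqref{eq: degree} show that
$$P'=\big\{y\in B_{q'}:\ |\{x\in P:x\sim_qy\}|\ge c_0|P|\big\}$$
satisfies $|P'|\ge c_0|B_{q'}|$. Fix $y\in P'$. As $(a(x)-a(y))\cdot(x-y)=0$, we have
$$|(v(y)-a(y))\cdot(x-y)|\le C\ell^2e_q\quad\text{for all }x\in P\text{ with }x\sim_qy.$$
By \eqref{eq: remez} this gives $|v(y)-a(y)|\le C\ell e_q\le C\ell e_{q'}$. We now apply \eqref{eq: cluster} in $q'$ to the set $P'\setminus Z_{q'}$. We obtain $a'$ which fits $q'$ and satisfies $|a-a'|\le C\ell e_{q'}$ on a set of measure $c_1|B_{q'}|$. Thus \eqref{eq: chain} follows from \eqref{eq: remez}.

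\emph{Step 4 (Conclusion).} Theorem \ref{th: korn}, applied on $B_q$ after scaling, gives rigid motions $a_q$ and sets $N_q$. If $|N_q|>\frac12|B_q|$, we replace $N_q$ by $B_q$. In either case $|N_q|\le C\ell\,\Hd(J\cap B_q)$. If $N_q\ne B_q$, then $a_q$ fits $q$ by Chebyshev's inequality, provided that $\Lambda'$ was taken large enough.

By \eqref{eq: packing}, almost every $x\in B$ lies in a smallest bad cube. Let $q^+(x)$ be its child containing $x$. Let $q^-(x)$ be the largest cube $q$ with $x\in q\subset q^+(x)$ and $x\notin N_q$. It exists for almost every $x$ since $J$ is closed. If $\ell(q^-(x))\le\ell$, then $x$ lies in a bad cube of side at most $2\ell$, or in a set $N_q$ with $\ell(q)=2\ell$. Therefore,
\begin{align}\label{eq: depth}
|\{x\in B:\ell(q^-(x))\le\ell\}|\le C_M\ell.
\end{align}

For a good cube $q$, let $q^+\supset q$ be the corresponding child of the smallest bad cube containing $q$. On $q$ we define
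\begin{align*}
W_q&=\sum\nolimits_{a\in\mathcal{A}_{q^+}}|\nabla a|/|a|,\\
f_q&=|\nabla v-\nabla a_q|\chi_{q\setminus N_q}+\big(e_q+\ell^{-1}|v-a_q|\chi_{q\setminus N_q}\big)(1+\ell W_q).
\end{align*}
Since $2d/(d-1)>2$, Theorem \ref{th: korn}, \eqref{eq: axis}, and H\"older's inequality give $\int_qf_q^p\le C\ell^de_q^p$ for some $p=p(d)\in(1,2)$. Consequently,
\begin{align}\label{eq: fq}
\sum\nolimits_{q\text{ good},\ \ell(q)=\ell}\ \int_qf_q^p\,dx\le C_M\quad\text{for every }\ell.
\end{align}

Fix $x$. All cubes between $q^-(x)$ and $q^+(x)$ are good. Starting from $a_{q^-(x)}$, we apply Step 3 repeatedly and end with an element $a$ of $\mathcal{A}_{q^+(x)}$. By \eqref{eq: chain}, the step at the cube $q$ changes the value at $x$ by at most $C\ell(q)e_q$ and the gradient by at most $Ce_q$. Since $|a|\le(1+|v|)(1+|v-a|)$, we find at the point $x$
$$\frac{|\nabla v|}{1+|v|}\le|\nabla v-\nabla a|+(1+|v-a|)\frac{|\nabla a|}{|a|}\le W_{q^+(x)}+C\sum_{q^-(x)\subset q\subset q^+(x)}f_q.$$
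By \eqref{eq: axis} and \eqref{eq: packing}, the integral of the first term over $B$ is at most $C_M$. By \eqref{eq: depth}, \eqref{eq: fq}, and H\"older's inequality, the integral of the second term is at most $C_M\sum_\ell\ell^{1-1/p}\le C_M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: level}]
Let $v\in GSBD^2_M(B)$, $R>1$, and $\psi(z)=\log(1+\min\{|z|,R\})$. Take $v_n$ from Theorem \ref{th: dens}. For every compact $K\subset J_v$, Lemma \ref{lemma: weighted} yields
$$\limsup_{n\to\infty}|D\psi(v_n)|(B\setminus K)\le C_M+\log(1+R)\,\Hd(J_v\setminus K).$$
Hence $\psi(v)\in BV(B)$ and $|D\psi(v)|(B\setminus J_v)\le C_M$. As $\psi$ is $1$-Lipschitz, it follows that $|D\psi(v)|(\{|[v]|\le1\})\le C_M+M$. By the coarea formula there is $\tau\in(1,R)$ such that $\{|v|>\tau\}$ has finite perimeter and
$$\Hd\big(B\cap\partial^*\{|v|>\tau\}\cap\{|[v]|\le1\}\big)\le\frac{C_M+M}{\log(1+R)-\log2}.$$
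We apply this to $v=v_k/R_k$ and $R=R_k$.
\end{proof}

\end{document}
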